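# The sharp rate of nonperturbative suppression in quadratic gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quadratic gravity agrees with vacuum general relativity (GR) at every order of the effective-field-theory expansion, although it propagates an extra spin-2 field of mass $\mu$. Numerical results for the lowest three multipoles indicate that an ultrarelativistic particle falling into a Schwarzschild black hole of mass $M$ excites this field with an amplitude exponentially small in $\mu M$. Here we prove the suppression for the entire signal, summed over multipoles, polarizations and frequencies, and determine its exact leading asymptotics. For a particle of energy $\mathcal E$, the massive radiation carries an energy of magnitude $2\sqrt\pi\,3^{-1/4}(\mathcal E^2/M)\sqrt{\mu M}\,e^{-6\sqrt3\,\mu M}$ as $\mu M\to\infty$. The exponent is the diameter of the black-hole shadow in units of $1/\mu$. Every fixed multipole is instead $O(e^{-24\mu M})$, and the leading deviation from GR comes from multipoles $\ell\sim(\mu M)^{3/2}$.

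## I. Introduction

Adding curvature-squared terms to the Einstein–Hilbert action gives a renormalizable theory that contains, besides the graviton, a massive scalar and a massive spin-2 ghost [1]. In an effective field theory (EFT), these terms can be removed in vacuum by field redefinitions [2]. Radiation in the new modes must therefore be nonperturbative in the coupling, and the EFT expansion does not determine its size.

Antoniou, Gualtieri and Pani [3] studied this radiation for an ultrarelativistic radial plunge into a Schwarzschild black hole, a process considered earlier in GR [4] and in massive gravity at small mass [5]. They computed the monopolar energy numerically and fitted it by an exponential in $\mu M$, with a decay rate of about 33. They also observed exponential decay of the $\ell=1,2$ amplitudes, and anticipated that the trend persists for all $\ell$ and for $\mu M\gg1$. Later work has addressed mode spectra and stability [6,7] and the separability of the massive equations [8]. We know of no derivation of the suppression, and of no estimate of the sum over multipoles.

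In this work we solve the problem of Ref. [3] in the GR limit. We show that the total energy in the massive radiation has magnitude

$$
\boxed{\;E=\frac{2\sqrt\pi}{3^{1/4}}\,\frac{\mathcal E^2}{M}\,\sqrt{\mu M}\;e^{-6\sqrt3\,\mu M}\left[1+O\!\left(\frac{\ln\mu M}{\sqrt{\mu M}}\right)\right].\;}\tag{1}
$$

We also obtain the spectrum in the frequency range that carries this energy, and prove that each fixed multipole decays at a rate of at least 24. The suppression found in Ref. [3] thus holds for the whole signal. Its true rate, $6\sqrt3\simeq10.39$, is about a third of the monopolar fit and is not seen by any fixed truncation in $\ell$.

The derivation combines Landau's complex-contour treatment of semiclassical matrix elements [9] with Liouville–Green error bounds in the manner of Olver [10]. To control the coupled polarizations we use the relation between massive spin-2 fields and black strings [11], and a horizon-flux argument modelled on that of Hollands and Wald [12].

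In Sec. II we reduce the emitted energy to an integral over vacuum solutions. In Sec. III we derive Eq. (1) from estimates proved in the appendices. We set $G=c=1$.

## II. Schwarzschild black holes in quadratic gravity and their perturbations

### A. Action and field equations

The gravitational action is

$$
\mathcal I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big(R-\alpha C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}+\beta R^2\big),\qquad \mu^2=\frac1{2\alpha}.\tag{2}
$$

We linearize about the Schwarzschild metric, with $F=1-2M/r$, $r_*=r+2M\ln(r/2M-1)$ and $v=t+r_*$. As in Ref. [3], the source falls radially and its Lorentz factor $\gamma$ is sent to infinity. At fixed energy $\mathcal E$ this gives

$$
T_{\mu\nu}=\frac{\mathcal E}{r^2}\,\delta(v)\,\delta^2(\Omega)\,\nabla_\mu v\,\nabla_\nu v,\tag{3}
$$

where $\delta^2(\Omega)$ is supported at the north pole. This tensor is conserved and traceless. It does not excite the scalar mode, so $\beta$ drops out.

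Let $\mathcal G$ be the linearized Einstein operator. With the auxiliary field $f_{\mu\nu}$ of Ref. [3], the second-order action is

$$
\frac1{16\pi}\int\Big[-\tfrac12\delta g\cdot\mathcal G\delta g+2\delta f\cdot\mathcal G\delta g+\mu^2\big(\delta f\cdot\delta f-({\rm tr}\,\delta f)^2\big)\Big]+\frac12\int\delta g\cdot T .
$$

The known substitution [1,6]

$$
\psi=-2\,\delta f,\qquad \delta g=h-\psi\tag{4}
$$

turns it into the GR action for $h$ minus the Fierz–Pauli action for $\psi$, each coupled to $T$. Hence $h$ is exactly the GR perturbation, and the whole deviation from GR is $\psi$. It obeys

$$
(\Box-\mu^2)\psi_{\mu\nu}+2R_{\rho\mu\sigma\nu}\psi^{\rho\sigma}=-16\pi T_{\mu\nu},\qquad\nabla^\mu\psi_{\mu\nu}=0=\psi^\mu{}_\mu .\tag{5}
$$

The radiated energy is $E_{\rm GR}-E$, where the sign reflects the ghost. Here $E$ is computed from the wave-zone flux $-\partial_t\psi_{\mu\nu}\,\partial_r\psi^{\mu\nu}/32\pi$.

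### B. Spherical-harmonic decomposition and master equations

From now on $M=1$, except in final formulas. Only frequencies $\omega>\mu$ reach infinity. We write

$$
k=\sqrt{\omega^2-\mu^2},\qquad\epsilon=\mu/\omega,\qquad L=\ell+\tfrac12,\qquad\Lambda=\omega+L .
$$

Throughout, $\mu$ is sufficiently large. The positive constants $C,c$ may change from line to line. They, and the constants in $O(\cdot)$ estimates involving these parameters, are independent of $\mu$, $\omega$ and $\ell$.

We use the frame $e_\pm=(F^{-1/2}\partial_t\pm F^{1/2}\partial_r)/\sqrt2$, completed by orthonormal angular vectors $e_A$, $A=1,2$. The *weight* $\mathsf B$ of a component is its number of $+$ indices minus its number of $-$ indices. On frame components,

$$
\nabla_t=\partial_t-\frac{\mathsf B}{r^2},\qquad\nabla_r=\partial_r,\qquad\nabla_A=\frac1r\big(D_A+\sqrt F\,\mathsf G_A\big).
$$

Here $D_A$ is the derivative on the unit sphere, and $\mathsf G_A$ acts on each index by

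$$
(\mathsf G_AV)_\pm=\mp\frac{V_A}{\sqrt2},\qquad(\mathsf G_AV)_B=\delta_{AB}\frac{V_+-V_-}{\sqrt2}.\tag{6}
$$

We split $\mathsf G=\mathsf G^\uparrow+\mathsf G^\downarrow$ into parts that raise and lower the weight by one.

Set $\psi=e^{-i\omega t}\Psi/r$, and expand the components of spin weight $\sigma$ in the harmonics $i^\sigma\,{}_\sigma Y_{\ell0}$. There are $4$, $8$ and $10$ radial functions for $\ell=0$, $\ell=1$ and $\ell\ge2$, respectively. With a dot for $d/dr_*$, the vacuum wave equation in (5) becomes

$$
\ddot\Psi+p^2\Psi=U\Psi,\qquad p^2=\omega^2-FW,\qquad W=\mu^2+\frac{L^2}{r^2},\tag{7}
$$

$$
U=\frac{2i\omega\mathsf B}{r^2}+\frac{\mathsf B^2}{r^4}-\frac F{r^2}\Big[2\sqrt F\,\mathsf G\!\cdot\!D+F\,\mathsf G\!\cdot\!\mathsf G+\sigma^2+\frac14+\frac{\mathsf C}r\Big].\tag{8}
$$

The constant matrix $\mathsf C$ contains the curvature coupling. It commutes with $\mathsf B$, because the Schwarzschild curvature is invariant under radial boosts.

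The ladder coefficients of the harmonics are $\sqrt{L^2-(\sigma\pm\frac12)^2}$. Thus $\mathsf G\cdot D=O(L)$ and, for $\ell\ge2$,

$$
\mathsf G\cdot D=iL\,\mathsf G_1+O(1/L).\tag{9}
$$

Let $|\Psi|$ be the Euclidean norm of the frame components. In this norm, for complex $r$,

$$
\|U\|\le\frac C{|r|^2}\Big(\omega+L|F|^{3/2}+\frac1{|r|^2}\Big).\tag{10}
$$

We also use the indefinite product $\langle\Phi,\Psi\rangle=\oint\bar\Phi^{\mu\nu}\Psi_{\mu\nu}\,d\Omega$.

### C. Vacuum solutions

A solution is *regular* on the future horizon if $\Psi=e^{-i\omega r_*}F^{-\mathsf B/2}X$, with $X$ analytic at $r=2$. Equation (7) then reads

$$
(FX')'-2\big(i\omega+\mathsf B/r^2\big)X'=QX.\tag{11}
$$

In $Q$, the generator appears as $F\mathsf G^\uparrow+\mathsf G^\downarrow$. So $Q$ is a polynomial in $1/r$ with coefficients $O(\Lambda^2)$, and $Q(2)$ does not raise weights.

In the recurrence for $X=\sum X_n(r-2)^n$, the coefficient of $X_n$ is $\frac n2(n-\mathsf B-4i\omega)$. Its inverse has norm at most $C/[n(n+\omega)]$. The finitely many other coefficients are $O(n^2+n\omega+\Lambda^2)$. Hence $X_0$ is free, and

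$$
|X_n|\le(C\Lambda^2)^n|X_0|.\tag{12}
$$

At infinity,

$$
\Psi\sim k^{-1/2}\big(A^+e^{i\vartheta}+A^-e^{-i\vartheta}\big),\qquad\vartheta=kr+\frac{\omega^2+k^2}k\ln r .
$$

The constraints in (5) make $A^\pm$ traceless and orthogonal to the corresponding timelike momenta. Each therefore lies in a space of dimension $d_\ell=\min(2\ell+1,5)$, on which $\|A\|^2=\langle A,A\rangle$ is positive definite. The conserved inward flux is

$$
\mathcal T=-{\rm Im}\langle\Psi,\dot\Psi\rangle=\|A^-\|^2-\|A^+\|^2.\tag{13}
$$

Appendix A shows that regular solutions obeying the constraints satisfy

$$
\mathcal T\ge0,\qquad|X_0|\le\Lambda^C\sqrt{\mathcal T}.\tag{14}
$$

It follows that each admissible $A^-$ determines exactly one such solution. Indeed, divergence and trace map regular solutions of (7) to regular solutions of the massive vector and scalar wave equations. The target space has dimension $3$ for $\ell=0$ and $5$ otherwise, so the kernel has dimension at least $d_\ell$. By (13) and (14), $\Psi\mapsto A^-$ is injective on this kernel, and is therefore bijective. The count also shows that the divergence and trace map is onto.

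We write $A^+=\mathcal RA^-$, and let $\mathcal T_\ell\le1$ be the maximum of $\mathcal T$ over $\|A^-\|=1$.

### D. Solutions with a source and energy flux

Write $\psi(t)=\int\psi_\omega e^{-i\omega t}d\omega/2\pi$. As in Ref. [3], the response at real frequency is the solution of (5) that is regular on the horizon and has no incoming massive wave.

This solution exists and is unique. The series (11) gives a regular solution of the sourced wave equation. Its divergence and trace solve homogeneous equations, so they can be removed by the surjectivity just shown. The driven part of $\Psi$ decays as $1/r$, because $k\ne\omega$. Finally, a unique regular vacuum solution removes $A^-$.

Call the response $\Psi_s$ and its outgoing amplitude $Z$. Parseval's theorem gives

$$
\frac{dE_\ell}{d\omega}=\frac{\omega}{32\pi^2}\|Z\|^2 .
$$

To find $Z$, let $\Psi$ be the regular vacuum solution with amplitude $A^-$, and let $\Phi$ be the complex conjugate of its time reflection. The outgoing amplitude $A'$ of $\Phi$ depends antiunitarily on $A^-$. The Wronskian $\langle\Phi,\dot\Psi_s\rangle-\langle\dot\Phi,\Psi_s\rangle$ tends to $2i\langle A',Z\rangle$ at infinity. By (3) and (5), its $r$-derivative is $-16\pi\mathcal E\sqrt{L/2\pi}\,\chi$, where

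$$
\chi(r)=\frac{2\,\Psi_{++}(r)\,e^{-i\omega r_*}}{r-2}.
$$

Near the horizon the Wronskian is $(r-2)^{-4i\omega}$ times a Laurent series. It is thus the term-by-term primitive of its derivative, with no added constant. Summing over an orthonormal basis of amplitudes gives the exact formula

$$
\frac{dE_\ell}{d\omega}=\frac{\mathcal E^2}\pi\,\omega L\,\|\mathcal A_\ell\|^2,\qquad\mathcal A_\ell(A^-)={\rm f.p.}\!\int_2^\infty\chi\,dr.\tag{15}
$$

Here "f.p." means that this primitive is used at $r=2$, and $\|\mathcal A_\ell\|$ is the norm of the linear functional $\mathcal A_\ell$.

## III. Sharp suppression in emitted signals

### A. The suppression exponent

At large $r$, $\chi$ is a combination of waves $e^{-i(\omega\mp k)r}/r$, up to logarithmic phases. Both decay in the lower half-plane. By Jordan's lemma we may move the contour in (15) through the fourth quadrant. The new contour runs from $r=2$ towards the origin along the lower side of the real axis, avoids the origin on a small arc, and then follows $r=-is$ to $s=\infty$.

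On the imaginary axis,

$$
W=\mu^2-\frac{L^2}{s^2},\qquad p^2=\omega^2-W+\frac{2iW}s .
$$

Since ${\rm Re}\,p^2>0$, we take $|\arg p|<\pi/4$. The integrand has a saddle at $s=L/\mu$, where $p=\omega$. Its height is governed by

$$
S(\omega,L)=4\pi\omega+\Theta-J,\qquad J=\int_0^{L/\mu}|W|\,{\rm Re}\frac1{\omega+p}\,ds,\qquad\Theta=\int_{r>2,\;p^2<0}|p|\,dr_*.\tag{16}
$$

The barrier integral $\Theta$ vanishes for $L\le L_c(\omega)$, the critical angular momentum for capture. At $L=L_c$, $p^2$ has a double zero at $r_c=3+\tau^2$, with $0<\tau<1$ and

$$
\frac\omega\mu=\frac{1+\tau^2}{\tau\sqrt{3+\tau^2}},\qquad\frac k\mu=\frac{\sqrt{1-\tau^2}}{\tau\sqrt{3+\tau^2}},\qquad\frac{L_c}\mu=\frac{3+\tau^2}\tau.\tag{17}
$$

In particular $4\omega<L_c<3\sqrt3\,\omega$. Appendix B proves

$$
\begin{aligned}
&J\le3L&&(L\le\omega),\\
&\partial_LS\le-c&&(\omega\le L<L_c),\\
&\partial_LS\ge\epsilon/\sqrt2,\quad\partial_L\Theta\ge c&&(L>L_c).
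\end{aligned}\tag{18}
$$

The least suppressed multipoles are therefore at the edge of capture. There the exponent $S_c=S(\omega,L_c)$ is elementary:

$$
S_c=\mu\sqrt{3+\tau^2}+\omega(\pi+4\arctan\tau)-\frac{\omega^2+k^2}k\arccos\tau.\tag{19}
$$

It tends to $2\pi\mu$ at threshold, and it satisfies

$$
S_c\ge3\sqrt3\,\mu+c\mu\epsilon^2,\qquad S_c=3\sqrt3\,\mu\Big[1+\frac{\epsilon^2}6+O(\epsilon^3)\Big].\tag{20}
$$

### B. Low multipoles

For $L<\omega$, Appendix C gives

$$
\|\mathcal A_\ell\|\le\exp\big[-(4\pi-\tfrac12)\omega+3L\big].\tag{21}
$$

Insert this in (15) and integrate over $\omega>\mu$. Since $8\pi-1-6/50>24$, for large $\mu M$ we obtain

$$
\sum_{\ell+1/2\,\le\,\mu M/50}E_\ell\;\le\;\frac{\mathcal E^2}M\,e^{-24\mu M}.\tag{22}
$$

This proves the exponential suppression of every fixed multipole, and is compatible with the monopolar fit of Ref. [3].

### C. High multipoles and the spectrum

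For $L\ge\omega$, Appendix C gives

$$
\mathcal T_\ell\le\frac{\Lambda^C}k\,e^{-2\Theta},\qquad\|\mathcal A_\ell\|^2\le\frac{\Lambda^C}k\,e^{-2S}.\tag{23}
$$

By (18) and $1/\epsilon\le\omega$, summing over these multipoles costs only a power of $\omega$. By (21), those with $L<\omega$ contribute at most $\mathcal E^2e^{-18\omega}$ to the spectrum, while (19) gives $S_c<9\omega$. Hence, for every $\omega>\mu$,

$$
\frac{dE}{d\omega}\le\mathcal E^2\,\frac{\omega^C}k\,e^{-2S_c}.\tag{24}
$$

By (20), the bound is largest at small $\epsilon$, where the saddle can be evaluated. Appendix D shows that, uniformly for $\epsilon\le\mu^{-2/5}$ and $L\ge\omega$,

$$
\frac{dE_\ell}{d\omega}=8\mathcal E^2\epsilon^3e^{-2\Sigma_*}\big[\rho_\ell+O(\epsilon+\mu^{-1/2})\big],\tag{25}
$$

where

$$
\Sigma_*=S_c+\epsilon(L-L_c)\big[1+O(\epsilon^2)\big],\qquad1-\mathcal T_\ell\le\rho_\ell\le1 .
$$

To sum over $\ell$, let $\Delta=C_1\ln\omega$, with $C_1$ a large constant. In this frequency range $\epsilon\Delta\to0$ uniformly as $\mu\to\infty$. There are three groups of multipoles.

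1. For $L\ge L_c+\Delta$, Eqs. (18) and (23) give $\mathcal T_\ell\le1/\omega$. Comparing (25) with geometric series, the sum is $4\mathcal E^2\epsilon^2e^{-2S_c}[1+O(\epsilon\Delta+\mu^{-1/2})]$.
2. For $|L-L_c|<\Delta$, Eq. (25) with $\rho_\ell\le1$ bounds the sum by $C\mathcal E^2\Delta\,\epsilon^3e^{-2S_c}$.
3. For $L\le L_c-\Delta$, Eqs. (18), (21) and (23) bound the sum by $\mathcal E^2\omega^{-3}e^{-2S_c}$.

Therefore, uniformly for $\omega\ge\mu^{7/5}$,

$$
\frac{dE}{d\omega}=4\mathcal E^2\,\frac{\mu^2}{\omega^2}\,e^{-2S_c}\Big[1+O\big(\epsilon\ln\omega+\mu^{-1/2}\big)\Big].\tag{26}
$$

Each multipole falls exponentially at high frequency, but their sum has an $\omega^{-2}$ tail.

### D. Total energy

The factor $1/k$ in (24) is integrable at threshold. By (20), the band $\mu<\omega<\mu^{7/5}$ therefore contributes at most $\mathcal E^2\mu^C\exp(-6\sqrt3\mu-c\mu^{1/5})$, which is negligible.

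In the remaining band we use (26), (20) and $\epsilon^2|d\omega|=\mu\,|d\epsilon|$. Its contribution is

$$
4\mathcal E^2\mu\,e^{-6\sqrt3\mu}\int_0^{\mu^{-2/5}}e^{-\sqrt3\mu\epsilon^2}\Big[1+O\Big(\mu\epsilon^3+\epsilon\ln\frac\mu\epsilon+\mu^{-1/2}\Big)\Big]d\epsilon .
$$

The integral equals $\frac12(\pi/\sqrt3\mu)^{1/2}[1+O(\mu^{-1/2}\ln\mu)]$. Restoring $M$ proves Eq. (1).

The integral is concentrated at $\epsilon\sim\mu^{-1/2}$. The energy is thus emitted at $M\omega\sim(\mu M)^{3/2}$, in multipoles $\ell\simeq3\sqrt3M\omega$.

The upper bound extends to a whole class of sources. Replace $\delta(v)\delta^2(\Omega)$ in (3) by any probability distribution in $(v,\Omega)$. The radiation field is then an average of rotated and time-translated copies of the point-particle field, and $\sqrt E$ is a norm invariant under these operations. By the triangle inequality, Eq. (1) bounds the emission of every radially infalling distribution of null dust with energy $\mathcal E$. The point particle attains the bound.

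### E. Physical interpretation

The following virtual-quanta argument [13] is heuristic and is not used above. It explains the exponent and checks the normalization.

Far from the black hole, the particle carries a massive shock wave with transverse profile $8\mathcal EK_0(\mu b)$ [14]. On the black string of Appendix A, the profile is $H=8\mathcal EK_0(\mu b)e^{i\mu y}$. Its strain has Fourier amplitude $\partial_i\partial_jH/\omega^2$, where $i,j$ label the three transverse directions. Suppose that the part with $b<b_c=3\sqrt3M$ is captured and the rest is released. Then, for $\mu b_c\gg1$,

$$
\frac{dE}{d\omega}\simeq\frac1{32\pi^2\omega^2}\int_{b>b_c}|\partial_i\partial_jH|^2\,d^2b\simeq4\mathcal E^2\frac{\mu^2}{\omega^2}\,e^{-2\mu b_c}.
$$

This is the high-frequency limit of (26), including its coefficient. The radiation is the part of the particle's Yukawa field that misses the black hole.

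## IV. Conclusions

We have proved that the massive radiation from an ultrarelativistic radial plunge is exponentially suppressed in the GR limit of quadratic gravity, and have determined the exponent and the prefactor. In terms of the coupling,

$$
E\propto\alpha^{-1/4}\exp\big(-3\sqrt6\,M/\sqrt\alpha\big),
$$

which vanishes to all orders in $\alpha$, as the EFT argument requires. The limit does not commute with the sum over multipoles: any fixed truncation underestimates the energy by an exponentially large factor.

The result is asymptotic in $\mu M$, and we have not evaluated the constants in the error terms. It holds in linear perturbation theory, with $\gamma\to\infty$ taken first as in Ref. [3]. Finite $\gamma$, nonradial orbits and rotating black holes are not covered. For a Kerr black hole, Sec. III E suggests that the exponent is set by the distance from the trajectory to the nearest edge of the shadow.

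## Appendix A: Flux through the horizon

We prove (14). For a vacuum solution of (5), $\eta_{ab}=\psi_{ab}e^{i\mu y}$ solves the linearized Einstein equations on the black string $ds^2_{\rm Schw}+dy^2$ [11]. Its symplectic current is

$$
\mathcal J_a={\rm Im}\big[\bar\eta^{bc}\nabla_a\eta_{bc}-2\bar\eta^{bc}\nabla_b\eta_{ca}+\bar\eta_a{}^b\nabla_b\eta+\bar\eta\,(\nabla^b\eta_{ba}-\nabla_a\eta)\big].\tag{A1}
$$

The divergence of an antisymmetric tensor independent of $v$ and $y$ has no net radial flux. For a transverse, traceless $\eta$, the second term is such a divergence and the trace terms vanish. Thus $\oint r^2\mathcal J^rd\Omega=-\mathcal T$.

A gauge transformation changes the symplectic current by the divergence of an antisymmetric tensor, bilinear in the perturbation and the gauge vector [12,15]. The flux is therefore invariant under $\eta\to\hat\eta=\eta+2\nabla_{(a}\zeta_{b)}$ with $\zeta\propto e^{-i\omega v+i\mu y}$.

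Use coordinates $(v,r,x^i)$, with $x^i=(x^A,y)$. On the horizon choose

$$
\zeta_v=\frac{\eta_{vv}}{2(i\omega+1/4)},\qquad\zeta_i=\frac{\eta_{vi}+\partial_i\zeta_v}{i\omega}.\tag{A2}
$$

This makes $\hat\eta_{vv}=\hat\eta_{vi}=0$ there. Choose $\partial_r\zeta_a$ so that also $\hat\eta_{ra}=0$ there.

The linearized Raychaudhuri equation gives $\omega(i\omega+\frac14)\hat\eta^i{}_i=0$, so $\hat\eta$ is traceless on the horizon. Only the first term of (A1) then contributes to $\mathcal J^r=\mathcal J_v$, and

$$
\mathcal T=4\omega\oint\overline{\hat\eta^{ij}}\,\hat\eta_{ij}\,d\Omega\ge0.
$$

It remains to recover $X_0$ from $\hat\eta_{ij}$. On the horizon,

$$
\hat\eta_{yy}=\frac{2i\mu^2}\omega\zeta_v,\qquad\hat\eta_{yA}=i\mu\zeta_A+\partial_A\zeta_y,\qquad\hat\eta_{AB}=\eta_{AB}+2\nabla_{(A}\zeta_{B)},
$$

and the last expression does not involve $\zeta_r$. Together with (A2), these determine successively $\psi_{vv}$, $\psi_{vA}$ and $\psi_{AB}$. Tracelessness gives $\psi_{vr}$. All components of nonnegative weight are now known.

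The $A$ and $r$ components of $\nabla^\mu\psi_{\mu\nu}=0$ express $(-i\omega+\frac14)\psi_{rA}$ and $(-i\omega+\frac12)\psi_{rr}$ through frame components of higher weight and their first derivatives. By (11),

$$
\tfrac12(1-\mathsf B-4i\omega)X_1=Q(2)X_0,
$$

so the radial derivative of a component involves only components of equal or higher weight. This determines $\psi_{rA}$ and then $\psi_{rr}$.

In these finitely many steps every divisor has modulus at least one, and every coefficient is bounded by a power of $\Lambda$. This proves (14).

## Appendix B: Properties of the exponent

### 1. Dependence on the multipole

On the imaginary axis put $q=L/s$, so that $p^2=\omega^2+(1-2iq/L)(q^2-\mu^2)$. Using $-W/(\omega+p)=(p-\omega)/F$ in (16), we find

$$
J\le L\int_\mu^\infty\frac{dq}{|p|},\qquad\partial_LJ=\int_\mu^\infty{\rm Re}\frac1p\,dq .
$$

For $L\le\omega$ and $q=\mu+\omega t$, we have $|p|\ge\omega\max(1,t^{3/2})$. Hence $J\le3L$.

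For $L\ge\omega$ and $\omega\le q\le2\omega$, we have $|p|\le5\omega$. Since ${\rm Re}(1/p)\ge1/(\sqrt2|p|)$ on the whole axis, $\partial_LJ\ge c$. This proves the first two lines of (18).

For $L\ge L_c$, the three zeros of $p^2$ are real: two lie in $r>2$ and one is negative. The branch of $p$ that is positive at large real $r$ is then analytic in the fourth quadrant, and agrees with our branch on the imaginary axis. For any large real $r_0$ define

$$
\Sigma(s)={\rm Im}\int_{r_0}^{-is}(p-\omega)\,dr_*,\qquad\Sigma_*=\Sigma(L/\mu).\tag{B1}
$$

Then $\Sigma'(s)=W\,{\rm Re}\,(\omega+p)^{-1}$.

Evaluate $\Sigma(0)$ along the lower side of the real axis. In the barrier $p=-i|p|$, which contributes $\Theta$. At the horizon $p=-\omega$, and the half residue contributes $4\pi\omega$. Thus $\Sigma_*=\Sigma(0)-J=S$.

Now differentiate $\Sigma_*$ with respect to $L$. The endpoint term vanishes, and $\partial_Lp\,dr_*=L\,d(1/r)/p$. Routing the path through $1/r=0$ gives

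$$
\partial_L\Sigma_*=\int_0^\mu{\rm Re}\frac1p\,dq.\tag{B2}
$$

Here $0\le W\le\mu^2$ and $2q/L\le1$, so $|p|\le\omega$. Hence $\partial_LS\ge\epsilon/\sqrt2$ and $\partial_L\Theta=\partial_LS+\partial_LJ\ge c$. This completes (18).

### 2. Value at the edge of capture

At $L=L_c$,

$$
p=k\Big(1-\frac{r_c}r\Big)w,\qquad w^2=1+\frac{2r_c}{(4-r_c)r},\qquad w_h\equiv w(2)=\frac2{\sqrt{1-\tau^2}} .
$$

Differentiation verifies that

$$
\int p\,dr_*=krw+\frac{\omega^2+k^2}k\ln\frac{w+1}{w-1}-2\omega\ln\frac{w_h-w}{w_h+w}.
$$

At the saddle, $r=-ir_c/\tau$ and $w=(1+i\tau)/\sqrt{1-\tau^2}$. There,

$$
{\rm Im}(krw-\omega r)=\mu\sqrt{r_c},\qquad\arg\frac{w+1}{w-1}=-\arccos\tau,
$$

$$
\arg\Big[(r-2)\frac{w_h-w}{w_h+w}\Big]=-\frac\pi2-2\arctan\tau .
$$

Substituting in (B1) gives (19).

With $g=4\arctan\tau+2\arcsin\tau$, Eq. (19) is equivalent to

$$
\frac{\sqrt{3+\tau^2}}\mu S_c=3+\tau^2+\frac{1+\tau^2}\tau g-\frac{\big(1+\tau^2-\sqrt{1-\tau^2}\big)^2}{\tau\sqrt{1-\tau^2}}\arccos\tau.\tag{B3}
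$$

The subtracted term is at most $4\tau^2$, because $1-\sqrt{1-\tau^2}\le\tau^2$ and $\tau\arccos\tau\le\sqrt{1-\tau^2}$. Also, using $2/\sqrt{1-\tau^2}\ge2+\tau^2$,

$$
\frac d{d\tau}\Big[g-\frac{9\tau}2-\frac{3\tau}{2(1+\tau^2)}\Big]\ge\frac{\tau^2(2\tau^4-\tau^2+3)}{2(1+\tau^2)^2}\ge0 .
$$

So (B3) is at least $9+\frac32\tau^2$, which exceeds $3\sqrt3\sqrt{3+\tau^2}$. Thus $S_c>3\sqrt3\mu$ for $0<\tau\le1$.

For small $\tau$, (B3) equals $9+6\tau^2+O(\tau^3)$, and $\epsilon^2=3\tau^2+O(\tau^4)$. This gives the expansion in (20). The lower bound in (20) follows from the expansion, the strict inequality and continuity.

## Appendix C: Uniform bounds

### 1. Propagation estimates

Along a path on which $p\ne0$, set $a_\pm=p^{1/2}\Psi\mp ip^{-1/2}\dot\Psi$. Equation (7) is exactly equivalent to

$$
\dot a_\pm=\pm ip\,a_\pm+\frac{\dot p}{2p}a_\mp\mp\frac{iU}{2p}(a_++a_-).\tag{C1}
$$

Hence $N=(|a_+|^2+|a_-|^2)^{1/2}$ obeys

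$$
|d\ln N|\le|{\rm Im}(p\,dr_*)|+\frac{|dp|}{2|p|}+\frac{\|U\|}{|p|}|dr_*|.\tag{C2}
$$

On a straight path, $p^2$ is a rational function of bounded degree. So $\ln|p|$ has a bounded number of monotonicity intervals, and $\arg p$ has bounded variation. If $\Lambda^{-C}\le|p|\le\Lambda^C$, the middle term of (C2) therefore integrates to $O(\ln\Lambda)$.

On short pieces of path we use a simpler estimate. If $|p|^2+\|U\|\le\nu^2$ for a constant $\nu$, then

$$
\Big|d\ln\big(\nu^2|\Psi|^2+|\dot\Psi|^2\big)^{1/2}\Big|\le2\nu\,|dr_*|.\tag{C3}
$$

Each change between these norms below costs at most a power of $\Lambda$. Throughout this appendix $\|A^-\|=1$.

### 2. Transmission through the barrier

For $L\le L_c$, the first bound in (23) follows from $\mathcal T\le1$. Let $L>L_c$ and $x=1/r$. Then

$$
p^2=2L^2x^3-L^2x^2+2\mu^2x+k^2=2L^2(x-x_0)(x-x_1)(x-x_2),
$$

with $x_0<0<x_1<x_2<x_3\equiv\frac12$. The roots sum to $\frac12$, and both critical points of the cubic lie below $\frac13$. Together with $p^2(x_{1,2})=0$, this gives

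$$
x_2-x_0\ge\tfrac14,\qquad x_3-x_1\ge\tfrac16,\qquad x_1\ge\Lambda^{-2},\qquad1-2x_2\ge\Lambda^{-2}.
$$

By (10), $\|U\|\le U_0\equiv C_0x^2(\omega+LF)$ for a suitable constant $C_0$. Since $\omega\le|p|+L\sqrt F$,

$$
\frac{U_0}{|p|}|dr_*|\le C\Big[\frac1{x_3-x}+\prod_{j=0}^3|x-x_j|^{-1/2}\Big]|dx|\le\frac{C\,|dx|}{\min_j|x-x_j|}.\tag{C4}
$$

For $x\le\Lambda^{-8}$, the bracket is at most $C(xx_1)^{-1/2}$, whose integral is bounded. Remove intervals of half-width $\Lambda^{-8}$ about $x_1$ and $x_2$. On them $\Lambda\int|dr_*|=O(1)$, so (C3) carries the solution across. On the rest of $r\ge2+\Lambda^{-3}$, the integral of (C4) is $O(\ln\Lambda)$.

Let $I$ be the set on which $\kappa^2\equiv-p^2-U_0>0$. It is an interval, because $\kappa^2$ is a cubic in $x$ that is negative at $x=0$ and $x=\frac12$. In the barrier, $|p|\le U_0/|p|$ outside $I$, and $|p|-\kappa\le U_0/|p|$ inside $I$. Consequently

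$$
\int_{{\rm barrier}\setminus I}|p|\,dr_*=O(\ln\Lambda),\qquad\int_I\kappa\,dr_*=\Theta+O(\ln\Lambda).\tag{C5}
$$

If $I$ is empty, then $\Theta=O(\ln\Lambda)$ and there is nothing to prove. Otherwise set $P={\rm Re}(\Psi^\dagger\dot\Psi)$, using the Euclidean product. We bound $P$ at the two ends of $I$.

* At $r=2+\Lambda^{-3}$, Eqs. (12) and (14) give $|\Psi|+|\dot\Psi|\le\Lambda^C\sqrt{\mathcal T}$. Propagating outward gives $|P|\le\Lambda^C\mathcal T$ at the inner end.
* At infinity, $N\le C\epsilon^{-2}$, since the boost to the rest frame rescales components by at most this factor. On $0<x<\mu^2/L^2$ the function $p$ is monotonic, so the middle term of (C2) costs at most $(\Lambda/k)^{1/2}$ there. Propagating inward gives $|P|\le\Lambda^C/k$ at the outer end.

Inside $I$, Eqs. (7) and (13) give

$$
\dot P\ge|\dot\Psi|^2+\kappa^2|\Psi|^2\ge2\kappa|\Psi||\dot\Psi|\ge2\kappa\max(|P|,\mathcal T).
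$$

Dividing by the maximum and integrating,

$$
2\int_I\kappa\,dr_*\le\ln\frac{\Lambda^C}{k\mathcal T}.
$$

With (C5), this is the first bound in (23).

### 3. The source integral

Let the arc of the contour have radius $\delta$, with $\delta=\Lambda^{-2}$ if $L\ge\omega$ and $\delta=\Lambda^{-1/2}$ if $L<\omega$.

Below the interval $0<r<2$ we have ${\rm Im}\,r_*=-2\pi$. Both $\Psi$ and the source contain a factor $e^{-i\omega r_*}$. By (12) and (14), the finite-part integral from $2$ to $2-\Lambda^{-3}$ is at most $\Lambda^C\sqrt{\mathcal T}e^{-4\pi\omega}$. The same bound holds for $|e^{-i\omega r_*}|N$ at $r=2-\Lambda^{-3}$.

*Error terms.* On the real segment $p\,dr_*$ is real and $|p|\ge\omega$. On the arc, (C3) applies with $\nu=C\Lambda\delta^{-3/2}$ and $\int|dr_*|\le C\delta^2$. It costs a factor $\exp(C\Lambda\delta^{1/2})$.

Suppose $L\ge\omega$. On both straight pieces $|p|\ge cL|F|^{1/2}/|r|$. On the imaginary axis this follows from ${\rm Re}\,p^2\ge L^2/s^2$ for $s\ge\frac12$, and from $|{\rm Im}\,p^2|\ge3L^2/(2s^3)$ for $s\le\frac12$. By (10),

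$$
\frac{\|U\|}{|Fp|}\le\frac C{|r|}+\frac C{|r-2|}.
$$

All errors accumulated up to $r=-is$ then amount to a factor $(\Lambda+s)^C$.

Suppose $L<\omega$. On the imaginary axis,

$$
\sqrt2\,|p|^2\ge\omega^2-W+2|W|/s\ge\omega^2\min(1,2/s).
$$

Thus $\|U\|/|Fp|$ is at most $C|r|^{-5/2}$ for $\delta\le|r|\le1$, $C/(2-r)$ for $1<r<2$, and $Cs^{-3/2}$ for $s\ge1$. The errors amount to a factor $(\Lambda+s)^Ce^{C\Lambda^{3/4}}$.

*Leading growth.* Apart from these errors, (C2) shows that $\ln(|e^{-i\omega r_*}|N)$ grows with $s$ at a rate of at most $\max(\Gamma_+,\Gamma_-)$, where

$$
\Gamma_\pm={\rm Re}\frac{-\omega\pm p}F=-W\,{\rm Re}\frac1{\omega\pm p}.
$$

* For $s<L/\mu$, we have $W<0$ and ${\rm Re}\,p>\omega$. So $\Gamma_-<0<\Gamma_+$, and the total growth is at most $J$.
* For $s>L/\mu$, we have $\Gamma_+<0$. Moreover $\Gamma_->0$ requires ${\rm Re}\,p>\omega$, which is equivalent to $s<\sqrt W/\omega$ and so implies $s<1$. This cannot occur if $L\ge\omega$. If $L<\omega$, then $\Gamma_-\le|p/F|\le\omega\sqrt{s/2}$ there, and the extra growth is at most $\sqrt2\,\omega/3$.
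* For $s\ge\max(2,2L/\mu)$, we have ${\rm Re}(p/F)>0$ and $|p|\le\omega$. So $\Gamma_-<\Gamma_+\le-3\mu^2/(8\omega)$, and integrating over $s$ costs only a power of $\Lambda$.

For $L<\omega$, the inequalities $\mathcal T\le1$, $J\le3L$ and $\sqrt2/3<1/2$ now give (21). For $L\ge\omega$, we get $|\mathcal A_\ell|\le\Lambda^C\sqrt{\mathcal T}e^{-4\pi\omega+J}$, which gives the second bound in (23).

For $L\ge\omega$, the same argument bounds the part of the contour that ends at $-is$, with $s\le L/\mu$, by

$$
\Lambda^Ck^{-1/2}\exp\Big(-S-\int_s^{L/\mu}\Gamma_+\,ds'\Big).\tag{C6}
$$

## Appendix D: Evaluation at the saddle

Let $\epsilon\le\mu^{-2/5}$ and $L\ge\omega$. Put $b=L/\omega\ge1$ and $\xi=\epsilon L\ge\mu$. Fix a large constant $K$ such that $F$, $p/\omega$ and $p/(\omega F)$ are within $1/10$ of unity on $|r|\ge Kb/2$.

Equation (B1), with the path kept in this region, defines $\Sigma$ for all these $L$. Equation (B2) still holds and gives $\partial_L\Sigma_*=\epsilon[1+O(\epsilon^2)]$. This proves the expression for $\Sigma_*$ stated after (25). With (18), it also gives $S\ge\Sigma_*$ and $|\Sigma_*|\le C\epsilon L$.

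Write $r=-is=-iLz/\mu$. For $s\ge Kb$ we have ${\rm Re}\,(\omega+p)^{-1}\ge1/(4\omega)$, so

$$
\Sigma(s)-\Sigma_*\ge\frac\xi4\big(z+z^{-1}-2\big).\tag{D1}
$$

At $s=Kb$, that is $z=K\epsilon$, the right side exceeds $L/(8K)$. By (C6), the contour up to this point contributes $O(L^Ce^{-\Sigma_*-cL})$.

On the rest of the contour we split $\Psi=\Psi^++\Psi^-$ into the solutions that are purely outgoing and purely incoming at infinity.

### 1. The outgoing solution

The boost to the rest frame of the outgoing wave is $\lambda^{-\mathsf B}$, where

$$
\lambda=\frac{\omega-k}\mu=\frac\epsilon2\big[1+O(\epsilon^2)\big].
$$

The amplitude $\tilde A=\lambda^{-\mathsf B}A^+$ ranges over all spatial, symmetric, traceless tensors, and $|\tilde A|=\|A^+\|$. Equations (8) and (9) give

$$
\tilde U\equiv\lambda^{-\mathsf B}U\lambda^{\mathsf B}=-\frac{2iL}{\lambda r^2}\Big[\mathsf G_1^\uparrow+O\big(\epsilon+\xi^{-1}+|r|^{-1}\big)\Big].\tag{D2}
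$$

The $\xi^{-1}$ accounts for $\mathsf G\cdot\mathsf G$, which can raise the weight by two.

Set $\lambda^{-\mathsf B}a_\pm=2\phi_\pm\exp\big(i\int_{r_0}^rp\,dr_*\big)$. Up to a constant phase, $\Psi^+$ is the solution of (C1) defined by

$$
\begin{aligned}
\phi_+(r)&=\tilde A-\int_r^\infty\Big[\frac{\dot p}{2p}\phi_--\frac{i\tilde U}{2p}(\phi_++\phi_-)\Big]dr_*',\\
\phi_-(r)&=-\int_r^\infty e^{2i\int_r^{r'}p\,dr_*}\Big[\frac{\dot p}{2p}\phi_++\frac{i\tilde U}{2p}(\phi_++\phi_-)\Big]dr_*' .
\end{aligned}\tag{D3}
$$

We integrate along the rays $r'=r+te^{i\pi/4}$, $t\ge0$. For $r$ in the fourth quadrant with $|r|\ge Kb$, they satisfy $|r'|\ge|r|/\sqrt2$. The exponential has modulus at most $e^{-\omega t}$, and the coefficients in brackets are at most $CL/(\mu|r'|^2)$.

The Volterra series therefore converges to an analytic solution, with

$$
|\phi_+|\le Ce^{CL/(\mu|r|)}|\tilde A|,\qquad|\phi_-|\le\frac{CL}{\mu\omega|r|^2}\,e^{CL/(\mu|r|)}|\tilde A|.\tag{D4}
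$$

On rays starting at $\frac12\le z\le2$, we have $|r'|\ge cL/\mu$. There the coupling has bounded integral, and $\phi_-=O(\epsilon/L)|\tilde A|$. By (D2), the leading equation is $\phi_+'=-(2L/\mu r^2)\mathsf G_1^\uparrow\phi_+$, and the integrated error in its coefficients is $O(\epsilon+\xi^{-1})$. Gronwall's inequality gives

$$
\phi_++\phi_-=\exp\big(2i\mathsf G_1^\uparrow/z\big)\tilde A+O(\epsilon+\xi^{-1})|\tilde A|.\tag{D5}
$$

For a covector, Eq. (6) gives

$$
\big(e^{2i\mathsf G_1^\uparrow}V\big)_+=V_+-V_--i\sqrt2\,V_1=\sqrt2\,V(n),\qquad n=e_{\hat r}-ie_1,
$$

where $e_{\hat r}=(e_+-e_-)/\sqrt2$. At $z=1$, the $++$ component of the leading term in (D5) is therefore $2\tilde A(n,n)$. The tensor $n\otimes n$ is spatial and traceless, with norm $2$. So this functional of $\tilde A$ has norm $4$.

### 2. The integral

Up to a constant phase, the outgoing contribution to (15) is

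$$
\mathcal B(A^+)=2\lambda^2\int_{-iKb}^{-i\infty}\frac{(\phi_++\phi_-)_{++}}{p^{1/2}}\,\exp\Big[i\int_{r_0}^r(p-\omega)\,dr_*\Big]\frac{dr}{r-2}.
$$

Outside $\frac12\le z\le2$ we have $z+z^{-1}-2\ge(z+z^{-1})/5$. For large $\xi$, the decay (D1) dominates the factor $e^{C/z}$ in (D4). This region makes a relative contribution $O(e^{-c\xi})$.

For $\frac12\le z\le2$, the exponent differs from its value at the saddle by

$$
-\int_{L/\mu}^s\frac{W\,ds'}{\omega+p}=-\frac\xi2\big(z+z^{-1}-2\big)\big[1+O(\epsilon^2)\big].
$$

Laplace's method and (D5) then give

$$
\|\mathcal B\|=2\epsilon^2\sqrt{\frac{2\pi}{\omega\xi}}\;e^{-\Sigma_*}\big[1+O(\epsilon+\xi^{-1/2})\big].\tag{D6}
$$

For $\Psi^-$, use the analogue of (D3) along $r'=r-it$, without any boost. The coupling is $O(b/|r'|^2)$ and has bounded integral. Hence $|e^{-i\omega r_*}\Psi^-|\le C\epsilon^{-2}e^{-\omega s}$ on the contour, and $\Psi^-$ contributes $O(L^Ce^{-KL})$. Altogether,

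$$
\mathcal A_\ell=\mathcal B\circ\mathcal R+O\big(L^Ce^{-\Sigma_*-cL}\big).
$$

By (13) and (14), the squared singular values of the $5\times5$ matrix $\mathcal R$ lie in $[1-\mathcal T_\ell,1]$. So does $\rho_\ell=\|\mathcal B\circ\mathcal R\|^2/\|\mathcal B\|^2$. Substituting (D6) into (15), with $\xi=\epsilon L\ge\mu$, proves (25).
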